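\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}_m}
\def\L{{\mathbb L}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\cal O}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Mirror symmetry does not preserve\\ torsion in integral cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
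Calabi-Yau threefolds defined by dual reflexive polytopes have isomorphic torsion in their total integral cohomology. We prove that this fails for fivefolds. In high dimension even the torsion primes can differ: there are smooth, simply connected mirror hypersurfaces of which exactly one has $2$-torsion.
\end{abstract}

\section{Introduction and main results}

Batyrev \cite{Bat94} attached two families of Calabi-Yau varieties to every pair of dual $n$-dimensional reflexive polytopes $P\subseteq M_\R$ and $P^*\subseteq N_\R$. Let $\Sigma_P$ be the face fan of $P$. We write $X$ for a projective crepant resolution, induced by a triangulation of $\partial P$, of a non-degenerate anticanonical hypersurface in the toric variety $\P_{\Sigma_P,M}$. Its mirror $X^*$ is obtained in the same way from $P^*$. We only consider pairs for which both resolutions exist. Their Hodge numbers are then mirror to each other \cite{BB96}, and their integral cohomology groups do not depend on the chosen resolutions \cite{SS26}.

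For $n=4$, Batyrev and Kreuzer \cite{BK05} expressed the torsion of these groups through the lattices $\Lambda_k\subseteq M$ spanned by the lattice points on $k$-dimensional faces of $P$. From the classification \cite{KS00} they found that $\Tors H^2(X;\Z)\cong\Tors H^3(X^*;\Z)$. By Poincar\'e duality this gives an isomorphism of ungraded groups
\begin{equation}\label{eq:tors}
\Tors H^*(X;\Z)\;\cong\;\Tors H^*(X^*;\Z).
\end{equation}
They also proved that $\pi_1(X)\cong M/\Lambda_{n-2}$ for $n\ge3$ \cite[Cor.~1.9]{BK05}, and Haase and Nill \cite{HN08} showed that $\Lambda_{n-2}=\Lambda_{n-1}$. So the first torsion group is understood in every dimension. Two later results lend support to \eqref{eq:tors} as a general principle.
\begin{itemize}
\item Matessi and Renaudineau \cite{MR24} proved mirror symmetry for tropical homology with arbitrary coefficients, in all dimensions, when $\partial P$ and $\partial P^*$ have unimodular triangulations. They expect these groups to be the graded pieces of a filtration on singular homology.
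\item Beyond toric hypersurfaces, the torsion groups of $H^2$ and $H^3$ need not be exchanged individually, see \cite{Add17,Tre19}. However, Treumann's flat threefolds exhibiting this still satisfy \eqref{eq:tors}.
\end{itemize}

We show that \eqref{eq:tors} is false, and that it cannot be rescued by comparing orders, exponents or prime divisors instead.

Call $X,X^*$ a {\em unimodular mirror pair} if they come from regular unimodular triangulations of $\partial P$ and $\partial P^*$. Then both ambient toric varieties are smooth and projective. For $n\ge3$ both $X$ and $X^*$ are simply connected, by the theorem of Haase and Nill.

\begin{theorem}\label{thm:main}
For every $s\ge1$ there is a unimodular mirror pair such that $H^*(X;\Z)$ has no $2$-torsion, while $H^*(X^*;\Z)$ contains $(\Z/2)^s$.
\end{theorem}

In particular the total mod $2$ Betti numbers of $X$ and $X^*$ can differ by an arbitrarily large amount. Hence the filtration expected in \cite{MR24} cannot exist over $\F_2$ for both of them. The isomorphism \eqref{eq:tors} fails at the odd primes too.

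\begin{theorem}\label{thm:exp}
For every prime $p$ and every finite abelian $p$-group $A$ there is a unimodular mirror pair such that $H^*(X;\Z)$ has no element of order $p^2$, while $H^*(X^*;\Z)$ contains $A$.
\end{theorem}

These pairs have very large dimension, and we make no claim about their torsion at the remaining primes. The following explicit family starts with fivefolds.

\begin{theorem}\label{thm:five}
Let $n\ge6$ be even, $M=\Z^n+\Z(\frac12,\dots,\frac12)$ and $P=\conv(\pm e_1,\dots,\pm e_n)$. Then smooth $X$ and $X^*$ exist. The torsion of $H^*(X;\Z)$ is killed by $2$, while $H^{n-1}(X^*;\Z)$ has an element of order $2^{n/2-1}$.
\end{theorem}

None of this contradicts the expected mirror symmetry of topological $K$-theory \cite{BK05,Tre19}. It shows that cohomology cannot replace $K$-theory in that statement.

The proofs rest on a construction which turns any pair of dual Gorenstein polytopes into a unimodular mirror pair, while keeping track of the torsion at one prime. For Theorem~\ref{thm:main} we apply it to two simplices built from the cuts and the cycles of the complete graph $K_5$. One side contains a fibre product of conic bundles with an unramified Brauer class. The other side reduces to diagonal quadratic forms in four parameters, which we analyse by means of Pfister forms.

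\section{Construction of the mirror pairs}

We work over $\C$, with integral cohomology unless stated otherwise. Fix a prime $p$, and let $\L=[\A^1]$ in the Grothendieck ring $K_0({\rm Var})$.

For a smooth projective variety $Y$, let $\tau_p(Y)=\sum_i[\Tors_pH^i(Y)]\,t^i$, where $\Tors_p$ denotes $p$-primary torsion. We view this in the free $\Z[t^{\pm1}]$-module on the symbols $[\Z/p^e]$, with direct sums becoming sums. Ekedahl \cite{Eke09} deduced from Bittner's theorem \cite{Bit04} that $\tau_p$ extends to an additive map on $K_0({\rm Var})[\L^{-1}]$, with $\tau_p(\L\xi)=t^2\tau_p(\xi)$.

\begin{definition}
Let $Q$ be a lattice polytope and $\P_Q$ the toric variety of its normal fan.
\begin{itemize}
\item $Z_Q$ is a non-degenerate hypersurface with Newton polytope $Q$ in the torus of $\P_Q$.
\item A {\em model} of $Q$ is the closure $Y$ of $Z_Q$ in a projective toric resolution of $\P_Q$. It is smooth, and so are its {\em boundary divisors}, the intersections with the toric divisors. Up to diffeomorphism these data do not depend on the equation.
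\item $\Int_p(Y)\subseteq\Tors_pH^*(Y)$ consists of the classes that vanish on every boundary divisor.
\item $Q$ is {\em $p$-free} if $\tau_p(Z_F)=0$ for all faces $F$, including $Q$ itself.
\end{itemize}
\end{definition}

Thus $X$ is a model of $P^*$, and $X^*$ is a model of $P$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[]
\item[(a)] If $Q$ is $p$-free, then no model of $Q$ has $p$-torsion. Otherwise $Q$ has a face all of whose models $Y$ satisfy $\Int_p(Y)\ne0$.
\item[(b)] Let $f:Y'\to Y$ be a generically finite morphism of degree $d$ between smooth projective varieties. Then $d$ kills the kernel of $f^*$.
\end{itemize}
\end{lemma}

\begin{proof}
The boundary of a model of $F$, and each boundary divisor, is a disjoint union of products of tori with varieties $Z_{F'}$, for proper faces $F'$ of $F$. This gives the first claim. For the second, take $F$ minimal with $\tau_p(Z_F)\ne0$. Its models have $p$-torsion and their boundary divisors have none. Part (b) follows from $f_*f^*=d$.
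\end{proof}

For a lattice simplex $S$, let $L_S$ be the lattice spanned by differences of its vertices. Write the points of $jS$ as $\sum x_vv$ with $\sum x_v=j$. After ordering the vertices, the heights
\[\omega(x)=\sum_{u\le w}\Big(\sum_{u\le v\le w}x_v\Big)^2\]
on the points with integral $x$ induce the standard triangulation of $jS$ into {\em alcoves}, all with lattice $L_S$. If all vertices of a triangulation are ordered, the same formula works on all its simplices at once. A {\em plate} is a lattice translate of $jS$, where $j\ge0$. When we list several height functions, each is taken much smaller than the previous one.

\begin{lemma}\label{lem:plates}
Consider the convex hull of plates $y_i+j_iS$ that are affinely independent modulo $\R L_S$, with some $j_i>0$. Subdivide it by a generic affine function on each plate (one of these may be zero), and then by heights that triangulate each plate with $j_i>0$ into simplices with lattice $L_S$. The result is a triangulation. The lattice of each maximal simplex is spanned by $L_S$ and the differences between vertices of the plates.
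\end{lemma}

\begin{proof}
The first step yields joins of faces $y_i+j_iS_i$ with $\bigoplus\R L_{S_i}=\R L_S$. Since the edge vectors of $S$ form a unimodular system, $\bigoplus L_{S_i}=L_S$. The second step triangulates the factors of these joins.
\end{proof}

The next lemma is a version of the Knudsen-Mumford-Waterman theorem \cite{KKMS73} that lets us avoid the prime $p$. Liu \cite{Liu21} proved a stronger statement without regularity, and remarked that regularity can be achieved. As we need it for projectivity, we give a proof in Section~\ref{sec:dil}.

\begin{lemma}\label{lem:dil}
Let $Q$ be a lattice polytope of dimension $d\ge2$, and $c\ge2d$ an integer. Then $c^jQ$ has a regular unimodular triangulation for all large $j$.
\end{lemma}

Dual {\em Gorenstein polytopes} \cite{BB97} are lattice polytopes $R=\sigma\cap\{n_0=1\}$ and $R^\vee=\sigma^\vee\cap\{m_0=1\}$, where $\sigma,\sigma^\vee$ are dual cones for dual lattices $\bar M\ni m_0$ and $\bar N\ni n_0$. Their {\em index} is $\pro{m_0}{n_0}$. Index one means that they are dual reflexive polytopes. Replacing $\sigma$ by $\sigma\times\R^k_{\ge0}$ gives the $k$-fold lattice pyramids $\pyr^kR$ and $\pyr^kR^\vee$, and raises the index by $k$.

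\begin{proposition}\label{prop:pair}
Let $R$ be a Gorenstein polytope of positive dimension, and $s\ge1$. There are a unimodular mirror pair and positive integers $k,K$ with $p\nmid K$, such that:
\begin{itemize}
\item[(a)] some model of $K\pyr^kR^\vee$ maps onto $X$ with degree prime to $p$;
\item[(b)] $H^*(X^*)$ contains $\Int_p(Y)^s$, for every model $Y$ of every face of $R$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dil}, choose large $a,b$ prime to $p$ such that $a\pyr R$ and $b\pyr R^\vee$ have regular unimodular triangulations. Put $K=ab$, and choose $k$ so that $\pyr^kR$ has index $K$. From now on $\bar M,\bar N,m_0,n_0$ refer to $\pyr^kR$.

\medskip\noindent\underline{The polytopes:} The lattices
\begin{align*}
M'&=\{x\in\bar M: a\mid\pro{x}{n_0}\}+\Z\,m_0/b,\\
N'&=\{y\in\bar N: b\mid\pro{m_0}{y}\}+\Z\,n_0/a
\end{align*}
are dual, and $\pro{m_0/b}{n_0/a}=1$. With respect to them, $P=a\pyr^kR$ and $P^*=b\pyr^kR^\vee$ are therefore dual reflexive polytopes.

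A facet of $P$ is orthogonal to a vertex $u$ of $\pyr^kR^\vee$. As $\pro{m_0}{u}=1$, the equation $\pro{x+jm_0/b}{u}=0$ with $x\in\bar M$ forces $b\mid j$. So $M'$ and $\bar M$ induce the same lattice on every proper face of $P$. The same holds for $P^*$.

Moreover $b\bar N\subseteq N'\subseteq\frac1a\bar N$, and in the last lattice $P^*$ becomes $K\pyr^kR^\vee$. This proves (a).

\medskip\noindent\underline{The triangulations:} Summing the last $k$ coordinates maps $b\pyr^kR^\vee$ onto $b\pyr R^\vee$. The fibre over a lattice point with last coordinate $j$ is a plate $j\Delta$, where $\Delta=\conv(e_1,\dots,e_k)$. Pull back the triangulation and apply Lemma~\ref{lem:plates}, cutting the plates into alcoves. The result is regular and unimodular for $\bar N$. We restrict it to $\partial P^*$, and treat $\partial P$ in the same way.

Let $F$ be a face of $R$, with dual face $F^\vee$ (empty if $F=R$). The face of $P^*$ dual to $aF$ is $\Theta=b\pyr^kF^\vee$. We claim that its triangulation has simplices $\rho_i,\rho_i'$, $1\le i\le s$, none contained in $\partial\Theta$, such that $\rho_i,\rho_i'$ are complementary faces of a maximal simplex of $\Theta$, while $\rho_i,\rho_l'$ lie in no common simplex for $i\ne l$.

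Since $b$ is large, $b\pyr F^\vee$ has a relative interior lattice point with last coordinate $j\ge3s+5$. Put $h=\lceil(k-1)/2\rceil$. In the plate over this point consider
\[x_{i,\nu}=(3i+1)e_1+e_{h+1}+(j-3i-4)e_k+e_{1+\lceil\nu/2\rceil}+e_{h+1+\lfloor\nu/2\rfloor},\qquad 0\le\nu<k.\]
For fixed $i$, the successive differences run once through all $e_{l+1}-e_l$, so these points span an alcove. Each coordinate is positive for some even and some odd $\nu$. Extend the alcove to a maximal simplex of $\Theta$. Let $\rho_i'$ be spanned by the $x_{i,\nu}$ with $\nu$ odd, and $\rho_i$ by all other vertices. For $i\ne l$ the first coordinates of $x_{i,0}$ and $x_{l,1}$ differ by at least two, so these points are not adjacent. The claim follows.

\medskip\noindent\underline{The cohomology:} The preimage of a model of $F$ under the $a$-th power map of its toric variety is a model of $aF$. By Lemma~\ref{lem:basic}(b), pull-back embeds the first group $\Int_p$ in the second. So we may let $Y$ be a model of $aF$. We may also assume that its torus part $Z$ is the stratum belonging to $aF$ in the unresolved hypersurface.

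For a simplex $\rho\not\subseteq\partial\Theta$ in $\Theta$, let $X_\rho$ be the intersection of $X^*$ with the orbit closure of $\rho$. Its part over $Z$ is the product of $Z$ with a complete toric variety. The closure of the graph of this projection is a correspondence between $Y$ and $X^*$. Let $\varphi_i:H^*(Y)\to H^*(X^*)$ be induced by $\rho_i$, and $\psi_l:H^*(X^*)\to H^*(Y)$ by $\rho_l'$.

For $i\ne l$, the varieties $X_{\rho_i}$ and $X_{\rho_l'}$ are disjoint. For $i=l$ they meet transversally, over $Z$ in a single copy of $Z$. So $\psi_l\varphi_i$ is induced by a cycle on $Y\times Y$ whose restriction to $Z\times Y$ is $\delta_{il}$ times the diagonal. The difference is a sum of cycles on $D\times Y$, for boundary divisors $D$, and these act trivially on $\Int_p(Y)$. Hence $\sum\varphi_i$ is injective on $\Int_p(Y)^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Index the coordinates of $\F_2^{12}$ by the ten edges of $K_5$ and two further symbols. Let $C$ be spanned by the five vertex stars and $\one=(1,\dots,1)$. It has dimension five, and all its words have even weight. Put
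\[R=\conv(e_1,\dots,e_{12}),\qquad\bar M=\Z^{12}+\tfrac12C.\]
Then $\bar N=2\Z^{12}+C^\perp$, and $R$ is Gorenstein with $m_0=\frac12\one$, $n_0=\one$ and $R^\vee=\conv(2e_1,\dots,2e_{12})$. By Proposition~\ref{prop:pair} and Lemma~\ref{lem:basic}, the theorem follows from the next two statements.

\begin{proposition}\label{prop:yes}
$R$ is not $2$-free.
\end{proposition}

\begin{proposition}\label{prop:no}
$K\pyr^kR^\vee$ is $2$-free for all $k$ and all odd $K$.
\end{proposition}

For the first we use the method of Artin-Mumford \cite{AM72} and Colliot-Th\'el\`ene-Ojanguren \cite{CTO89}.

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
Let $F$ be the face spanned by the ten edges. In homogeneous coordinates, $Z_F$ is given by $\sum y_{ij}=0$ and $w_i^2=\prod_{j\ne i}y_{ij}$ for $i=1,\dots,4$. Split $K_5$ into three cycles, and put
\[f_1=y_{12}+y_{23}+y_{34}+y_{14},\quad f_2=y_{13}+y_{15}+y_{35},\quad f_3=y_{24}+y_{25}+y_{45}.\]
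Every vertex has even degree in each cycle, so the three groups of variables can be scaled separately. Thus $F$ is the Cayley polytope of $f_1,f_2,f_3$ on a seven-dimensional torus.

On a suitable smooth projective toric compactification $V$ of this torus, the $f_i$ are sections of nef line bundles and cut out a smooth fourfold $W$. The equation $\sum t_if_i=0$ defines a model $Y$ of $F$ in a $\P^2$-bundle over $V$, and $[Y]=[V][\P^1]+\L^2[W]$. So it suffices to find $2$-torsion in $H^3(W)$.

Write $a,b,c,d$ for $y_{12},y_{23},y_{34},y_{14}$. They define four lines in general position in the plane $f_1=0$. The equations $f_2=f_3=0$ become
\[y_{13}^2+\frac{w_1^2}{ad}+\frac{w_3^2}{bc}=0,\qquad y_{24}^2+\frac{w_2^2}{ab}+\frac{w_4^2}{cd}=0.\]
So $W$ is birational to a fibre product of two conic bundles over $\P^2$. After dehomogenizing, their quaternion symbols are
\begin{align*}
\alpha_1&=(ad,bc)=(a,b)+(a,c)+(b,d)+(c,d),\\
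\alpha_2&=(ab,cd)=(a,c)+(a,d)+(b,c)+(b,d).
\end{align*}
By Amitsur's theorem \cite[Thm.~5.4.1]{GS06}, these generate the kernel of ${\rm Br}\,\C(\P^2)\to{\rm Br}\,\C(W)$. Consider
\[\alpha=(ab,ac)=(a,b)+(a,c)+(b,c).\]
It ramifies along $a=0$ but not along $d=0$, whereas $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ all ramify along $d=0$. So $\alpha$ is non-zero in ${\rm Br}\,\C(W)$.

We check that $\alpha$ is unramified at every divisorial valuation of $\C(W)$. This is clear if the valuation is trivial on $\C(\P^2)$. Otherwise we distinguish by its centre in $\P^2$.
\begin{itemize}
\item \underline{A curve:} Along the lines $a$, $b$, $c$ the classes $\alpha+\alpha_1$, $\alpha+\alpha_1+\alpha_2$, $\alpha+\alpha_2$, respectively, are unramified. Along every other curve $\alpha$ is.
\item \underline{A closed point:} The units of the henselian local ring are squares. Over its fraction field, $\alpha$ equals $\alpha_1$ at $a=b=0$ and at $a=c=0$, equals $\alpha_2$ at $b=c=0$, and vanishes at all other points. So $\alpha$ vanishes over the henselization of the valuation.
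\end{itemize}
Thus $\alpha$ has order two in ${\rm Br}(W)$. As $W$ is rationally connected, ${\rm Br}(W)\cong\Tors H^3(W)$.
\end{proof}

The second proposition needs some preparation.

\begin{definition}
A {\em monomial form} in $r$ parameters is a function $q=\sum_{j=1}^mt^{u_j}z_j^2$ on $\G^r\times\A^m$, with $u_j\in\Z^r$. For a variety $B$ with a regular function $\lambda$, let $[q=\lambda]$ be the class of the corresponding locus in $B\times\G^r\times\A^m$. We call $q$ {\em tame} if, for all $(B,\lambda)$, this class lies in the $\Z[\L^{\pm1}]$-span of $[B]$, $[\lambda=0]$ and $[z^2=\lambda]$.
\end{definition}

The asymmetry between $R$ and $R^\vee$ comes from the following lemma.

\begin{lemma}\label{lem:tame}
Every monomial form in at most four parameters is tame.
\end{lemma}

\begin{proof}
Adding a hyperbolic plane $xy$ to $q$ multiplies $[q=\lambda]$ by $\L$, up to a multiple of the class of the base. Suppose two non-degenerate forms over a variety are Witt equivalent at each of its scheme points. By stratifying, we see that their classes agree up to a power of $\L$ and a multiple of the class of that variety.

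In particular, tameness depends only on the set of classes $u_j\in\F_2^r$ occurring an odd number of times. If $q$ is tame then so is $q+z^2$, by the definition applied to $(B\times\A^1,\lambda-z^2)$. Hence the class $0$ may be inserted or removed at will.

We use induction on $r$, and then on the number of non-zero classes. The case $r=0$ is clear. We may assume that the classes are distinct, non-zero, and span $\F_2^r$. Choose a hyperplane $\Pi\subset\F_2^r$ that misses the least number $w\ge1$ of them. After a monomial change of coordinates, $q=q_0+tq_1$, where $q_0,q_1$ have $r-1$ parameters and $q_1$ has $w$ terms. Solving for $t$ gives
\[[q=\lambda]=\L\,[q_0=\lambda,\;q_1=0]-[q_0=\lambda]-[q_1=0]+[B\times\G^{r-1}\times\A^m],\]
where the loci on the right are taken in $B\times\G^{r-1}\times\A^m$.

Let $U\subset\G^{r-1}\times\A^w$ be the variety of non-zero isotropic vectors of $q_1$. By induction $[U]\in\Z[\L^{\pm1}]$. Also by induction, $q$ is tame if and only if the class of $\{q_0=\lambda\}$ over $B\times U$ always lies in the required span.
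\begin{itemize}
\item \underline{$w\le2$:} For $w=1$ the variety $U$ is empty. For $w=2$ it is a torus, on which $q_0$ becomes a monomial form in at most $r-1$ of the coordinates. So $q$ is tame.
\item \underline{$w\ge3$:} Then $r\ge3$. Both $q_0$ and $q_1$ are subforms of the Pfister form $\sum_{u\in\Pi}t^uz_u^2$. This form is isotropic at every point of $U$, hence hyperbolic there \cite[Ch.~X]{Lam05}. Since $-1$ is a square, we may replace $q_0$ by its complementary subform without affecting tameness.

This lowers the number of non-zero classes, unless $q_0$ has at most $2^{r-2}-1$ terms. For $r\le4$ we have $2^{r-2}-1\le r-1$. In that case all classes of $q_0$, except at most one, lie in a hyperplane $\Pi'$ of $\Pi$. The other two hyperplanes through $\Pi'$ then miss at most $w+2$ classes, counted with multiplicity. So $2w\le w+2$, a contradiction.\qedhere
\end{itemize}
\end{proof}

For a subspace $H\subseteq C$, let $G_H=H\times\F_2^k$ act on $\A^{12+k}$ by sign changes. For a set $J$ of coordinates, let $T(H,J)=\G^J/G_H$ and $q_J=\sum_{j\in J}z_j^2$.

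\begin{corollary}\label{cor:tame}
If $\dim B\le1$, then $\tau_2$ vanishes on $\{q_J=\lambda\}\subseteq B\times T(H,J)$.
\end{corollary}

\begin{proof}
A basis of $G_H$ of size $r$ gives a homomorphism $\G^r\times\G^J\to T(H,J)$ that pulls $z_j^2$ back to $t^{u_j}z_j^2$, where $u_j$ records the action on $z_j$. It is surjective on cocharacters, hence a trivial torus bundle. By inclusion-exclusion over subsets of $J$, it suffices to show that the forms $\sum_Jt^{u_j}z_j^2$ are tame, since $\tau_2$ vanishes in dimension at most one.

Solving for a new parameter $t$ shows that if $q$ is tame, then so are $q+tz^2$ and $tq$. The first operation accounts for the $k$ pyramid coordinates. If $H\ne C$, at most four parameters remain. If $H=C$, take $\one$ as a basis vector. The remaining form is then $tq$, where $q$ has four parameters.
\end{proof}

To handle the dilation by $K$ we adapt Pham's description of Fermat hypersurfaces \cite{Pha65}. Let $Q$ be a lattice simplex with vertex monomials $x_i$. Let $Y$ be the model $\sum x_i=0$ in a resolution $\pi:V\to\P_Q$. The $x_i$ define an abelian cover $\P_Q\to\P^{\dim Q}$. Write its group as $\Gamma_2\times\Gamma'$, with $\Gamma_2$ a $2$-group and $|\Gamma'|$ odd. Let $D\subseteq\P_Q$ be the union of the $\Gamma_2$-translates of the non-negative real part. Let $\O$ be $\Z_{(2)}$ with the $|\Gamma'|$-th roots of unity adjoined. Cohomology with coefficients in $\O$ splits according to the characters of $\Gamma'$.

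\begin{lemma}\label{lem:pham}
Let $\chi\ne1$ be a character of $\Gamma'$. Let $I$ be the non-empty set of $i$ such that $\chi$ is ramified along $x_i=0$, and let $D_I=D\cap\{x_i\ne0\text{ for }i\in I\}$. Then $H^*(Y;\O)_\chi\cong H_c^{*+1}(\pi^{-1}D_I;\O)$.
\end{lemma}

\begin{proof}
As a subgroup of the torus, $\Gamma'$ acts trivially on $H^*(V)$. So the Gysin sequence gives $H^*(Y;\O)_\chi\cong H^{*+1}(V\setminus Y;\O)_\chi$.

Let $\cal K$ be the derived direct image of $\O$ from $V\setminus Y$ to the affine space $\{\sum x_i=1\}$. Its cohomology sheaves are constant on the cells defined by the signs of all ${\rm Re}\,x_i$ and ${\rm Im}\,x_i$. Every closed cell is convex, and meets the real simplex $\Delta=\{x_i\ge0\}$ in a non-empty convex set. By d\'evissage to constant sheaves on closed cells, $\cal K$ and ${\cal K}|_\Delta$ have the same cohomology.

The preimage of $\Delta$ in $\P_Q$ is $\Gamma'D$, and $D$ meets each $\Gamma'$-orbit in it once. The stabilizer in $\Gamma'$ of a point of $D$ is generated by the inertia groups of the vanishing coordinates. It lies in the connected stabilizer of that point in the torus, so it acts trivially on the cohomology of the fibre of $\pi$. Therefore ${\cal K}_\chi|_\Delta$ vanishes where some $x_i$, $i\in I$, is zero. Elsewhere, restriction identifies it with the direct image of $\O$ from $\pi^{-1}D$.
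\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
The lattice of $\pyr^kR^\vee$ consists of the $G_C$-invariant monomials in the $z_j$, and its vertices are the $z_j^2$. A face $F$ corresponds to a set $E$ of coordinates, and $Z_F\times\G\cong\{q_E=0\}\subseteq T(C,E)$. So the case $K=1$ follows from Corollary~\ref{cor:tame}.

In general, let $Y\subset V$ be a model of $Q=KF$, with equation $\sum_Ez_j^{2K}=0$. By Lemma~\ref{lem:basic}(a) it suffices to show that each $H^*(Y;\O)_\chi$ is torsion-free. Here $\P_Q=\P(\A^E)/G_C$, the group $\Gamma'$ is the $K$-torsion of the torus, and $D$ is the image of real projective space. The quotient $Y/\Gamma'$ is a model of $F$, which settles $\chi=1$.

Let $\chi\ne1$, with $I$ as in Lemma~\ref{lem:pham}. Put $J=E\setminus I$, and let $H\subseteq C$ consist of the words vanishing on $I$. The open set $\{z_i\ne0\text{ for }i\in I\}$ of $\P_Q$ projects onto its closed orbit. Since $G_C$ contains $-1$, the fibre is $\A^J/G_H$. The map $\pi$ induces a projective toric resolution $W$ of this fibre. Let $\Phi\subseteq W$ be the preimage of $\R^J/G_H$. The action of the real torus shows that $\pi^{-1}D_I$ is a disjoint union of copies of $\R^{|I|-1}\times\Phi$. It remains to show that $H_c^*(\Phi)$ has no $2$-torsion.

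For this we realize $\Phi$ in a simpler hypersurface. Let $Q'$ be the Newton simplex of $1+x^3+q_J$ on $\G\times T(H,J)$. Up to a factor $\G$, the hypersurface of each face has the form $\{q_{J'}=\lambda\}$ over a point or over $\G$. So $Q'$ is $2$-free by Corollary~\ref{cor:tame}.

The variety $\P_{Q'}$ contains $\G\times\A^J/G_H$ as an open set. Extend $\G\times W$ to a projective toric resolution of $\P_{Q'}$, and let $Y'$ be the resulting model. For $Q'$ we have $\Gamma'=\mu_3$. Its non-trivial characters are ramified exactly at the vertices $1$ and $x^3$, and the set $\pi^{-1}D_I$ is now $\R_{>0}\times\Phi$. By Lemma~\ref{lem:pham}, $H_c^*(\Phi;\O)$ is a summand of $H^*(Y';\O)$, which is torsion-free.
\end{proof}

\section{Proof of Theorems \ref{thm:exp} and \ref{thm:five}}

Let $r$ be even, with $n=r(p-1)\ge4$. Let $v_{ij}\in M_0$, for $1\le i\le r$ and $0\le j<p$, be the ray generators of the fan of $(\P^{p-1})^r$. Put
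\[R=\conv(v_{ij}),\qquad M=M_0+\Z\mu,\qquad\mu=\tfrac1p\sum_{i,j}j\,v_{ij}.\]
The vertices of each facet form a basis of $M_0$. In this basis all coordinates of $p\mu$ are prime to $p$, and their sum is divisible by $p$. So $R$ is reflexive for $M$, and $\P_{\Sigma_R,M}=(\P^{p-1})^r/\mu_p$, where $\mu_p$ has isolated fixed points. The dual polytope $R^*$ is smooth for the lattice $M_0^*$, which contains $N$ with index $p$.

\begin{lemma}\label{lem:smooth}
If $Q$ is a smooth polytope, then $K\pyr^kQ$ is $p$-free for all $K$ and $k$.
\end{lemma}

\begin{proof}
Each face is smooth or of the same shape, so it suffices to find one torsion-free model. For smooth polytopes the Lefschetz theorem does this. For $k\ge1$, resolve the toric variety by the $\P^k$-bundle $V$ over $\P_Q$. It contains a divisor $E=\P^{k-1}\times\P_Q$. The complement $V\setminus E$ is a vector bundle over $\P_Q$, and is embedded by the linear system.

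Let $Y\subset V$ be a generic member, and $i<\dim Y$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM88}, $H_i(Y\setminus E)\to H_i(\P_Q)$ is an isomorphism. It factors through $H_i(Y)$, so the sequence
\[0\to H_i(Y\setminus E)\to H_i(Y)\to H_{i-2}(Y\cap E)\]
is exact. As $Y\cap E$ is the product of $\P_Q$ with a smooth hypersurface in $\P^{k-1}$, the group $H_i(Y)$ is torsion-free. Poincar\'e duality covers the remaining degrees.
\end{proof}

\begin{proposition}\label{prop:order}
For every model $Y$ of $R$, the group $\Int_p(Y)\cap H^{n-1}(Y)$ has an element of order $p^e$ with $e\ge\frac{n-2}{2(p-1)}$.
\end{proposition}

\begin{proof}
We use the equation $\sum x^{v_{ij}}=c$ with $c\gg0$. Let $\zeta=e^{2\pi i/p}$, and let $g$ be the element of the torus that fixes the monomials of $M_0$ and multiplies $x^\mu$ by $\zeta$. The positive real points of $Z_R$ form a sphere $S$. Put $\gamma=S-gS$. This cycle avoids the boundary, so we only have to bound its order in $H_{n-1}(Y)$.

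\medskip\noindent\underline{$\gamma$ is torsion:} Let $\chi\ne1$ be a character of $\langle g\rangle$, and use complex coefficients. The lattice parallel to a face of codimension at least two lies in $M_0$. So $g$ acts trivially on the cohomology of the strata of $Y$ over such faces.

If $F$ is $R$ or a facet, then $g$ acts freely on $Z_F$. The groups $H_c^i(Z_F)$ vanish for $i<\dim Z_F$ and come from the torus for $i>\dim Z_F$ \cite{DK86}. So $H_c^*(Z_F)_\chi$ is concentrated in degree $\dim Z_F$. Its dimension is, up to sign, the Euler number of $Z_F/\langle g\rangle$, hence the normalized $M_0$-volume of $F$. This is $1$ for a facet, and the number of facets for $R$.

Thus $H^*(Y)_\chi$ lives in degrees $n-2$ and $n-1$ and has Euler number zero. By Poincar\'e duality it vanishes. So $\gamma$ has finite order, say $m$. We also see that $H^{n-2}(D)_\chi$ is one-dimensional for the boundary divisor $D$ of a facet.

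\medskip\noindent\underline{A chain meeting $\gamma$:} Fix a facet, with vertex monomials $x_1,\dots,x_n$. The cover defined by $M\supset M_0$ is obtained by adjoining $\prod x_j^{w_j/p}$, where $p\nmid w_j$ and $\sum w_j=0$. Let $T$ be the torus of $\P^{n-1}$. After scaling all $x_j$ by $c$, our equation tends to $\sum x_j=1$ as $c\to\infty$. By the implicit function theorem, any given relatively compact open subset of $T$ embeds into $Y/\langle g\rangle$ for large $c$, as a section of $[x_1:\dots:x_n]$. There $D$ is given by $\sum x_j=0$, and $S$ by the positive points.

On the ball $\{t\in\R^n:\sum t_j=0,\ \sum t_j^2\le n\}$ put, for small $\varepsilon>0$,
\[x_j=it_j+\varepsilon v_j(t),\qquad v_j(t)=1-t_j^2+\frac{t_j}n\sum_lt_l^3.\]
No $x_j$ lies in $\R_{\le0}$, so principal branches lift this map to a chain $\beta$ in $Y$. We have $\sum x_j=\varepsilon(n-\sum t_j^2)$. Hence $\kappa=\partial\beta$ lies in $D$, and $\beta$ meets $\bigcup g^lS$ only at $t=0$, transversally and on $S$. The cycle $\kappa$ is a lift of Sheridan's immersed sphere in the pair of pants \cite{She11}.

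For intersection numbers in $D$, write $\pro{\xi}{\eta}=\sum_l(\xi\cdot g^l\eta)\zeta^l\in\Z[\zeta]$. We claim that, up to complex conjugation,
\begin{equation}\label{eq:self}
\pro{\kappa}{\kappa}=\pm\prod_{j=1}^n(1-\zeta^{w_j}).
\end{equation}
On the boundary sphere $\Sigma$ of the ball, $v$ is the gradient of $-\frac13\sum t_j^3$. Near the zero section of its tangent bundle, $(t,\xi)\mapsto[it+\xi]$ is an unramified double cover of a neighbourhood of $\R\P^{n-2}$. The deck transformation takes the graph of $\varepsilon v$ to that of $-\varepsilon v$. It reverses the orientation of $\Sigma$, as $n$ is even. Up to a common sign, $\pro{\kappa}{\kappa}$ is therefore the Euler number $2$ minus the sum of the indices of the zeros of $v$. Here each zero $t$ is weighted by the ratio of the branches at $t$ and $-t$.

At a zero, the $t_j$ take one positive and one negative value. So there is one zero for each proper non-empty set $J$ of positive coordinates. The Hessian there is non-degenerate with $|J|-1$ negative eigenvalues. The ratio of the branches is $\prod_{j\in J}\zeta^{w_j}$. Summing gives \eqref{eq:self}, with the term $2$ accounting for the empty set and the full set.

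\medskip\noindent\underline{The order:} Write $m\gamma=\partial\theta$, and let $\eta=\theta\cap D\in H_{n-2}(D)$. Then $\eta\cdot g^l\kappa=\pm m\,\gamma\cdot g^l\beta$, with a sign independent of $l$. So $\pro{\eta}{\kappa}=\pm m(1-\zeta)$. The Hermitian form $\pro{\cdot}{\cdot}$ factors through a one-dimensional eigenspace of $g$. Hence
\[\pro{\eta}{\eta}\pro{\kappa}{\kappa}=m^2\,|1-\zeta|^2.\]
Comparing valuations at the prime $1-\zeta$ of $\Z[\zeta]$ gives $n\le2+2(p-1)e$, where $p^e$ is the $p$-part of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Apply Proposition~\ref{prop:pair} to $R$, with $r$ and $s$ large. By Proposition~\ref{prop:order}, $H^*(X^*)$ contains $A$. Passing from $N$ to $M_0^*$ shows that every model of $K\pyr^kR^*$ is dominated in degree $p$ by a model as in Lemma~\ref{lem:smooth}. So $X$ is dominated by a smooth projective variety without $p$-torsion, in a degree not divisible by $p^2$. Now use Lemma~\ref{lem:basic}(b).
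\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Here $P$ is the polytope $R$ for $p=2$. A non-degenerate hypersurface $X\subset(\P^1)^n/\mu_2$ misses the singular points, so it is smooth. Its double cover is a smooth ample divisor in $(\P^1)^n$, hence has torsion-free cohomology. So $2$ kills $\Tors H^*(X)$.

Up to translation, $P^*$ is the cube $[0,2]^n$ in the lattice of vectors with even sum. Subdivide it by the hyperplanes $x_i=x_j$. Each cell is $2\conv(u_0,\dots,u_n)$, where $u_j$ is a $0/1$-vector with sum $j$. The lattice points of its affine hull are the $\sum y_ju_j$ with $y$ integral, $\sum y_j=2$ and $\sum_{j\text{ odd}}y_j$ even. So the cell is the free join of $2\conv(u_j:j\text{ even})$ and $2\conv(u_j:j\text{ odd})$. Refining by $\omega$ cuts both factors into alcoves, and gives a regular unimodular triangulation. Thus $X^*$ exists, and it is a model of $R$. Proposition~\ref{prop:order} completes the proof.
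\end{proof}

\section{Proof of Lemma \ref{lem:dil}}\label{sec:dil}

We combine the concentric layers of \cite{KKMS73} with slabs, in the spirit of \cite{Liu21}. Cutting into alcoves preserves unimodularity. So it suffices to lower the largest volume in a non-unimodular regular triangulation, at the cost of dilating by a power of $c$.

\medskip\noindent\underline{One star:} Let $F$ be a face of a regular triangulation $\cal T$. Suppose it has a {\em box point}, that is, a lattice point $m=\sum_{v\in F}\lambda_vv$ with all $0<\lambda_v<1$ and $h=\sum\lambda_v\in\Z$. Note that $h\le d$. Let $\Omega$ be the union of the $d$-simplices $S\supseteq F$. Its {\em rim} consists of their faces $S'$ not containing $F$.

Call heights on a set of lattice points of $j\Omega$ {\em good} if they triangulate each $jS$ into simplices of volume less than $\vol S$, and each $jS'$ in the rim into simplices with lattice $L_{S'}$. For $j=0$ we impose no condition. Good heights on $j\Omega$ can be extended in two ways.
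\begin{itemize}
\item {\em A layer, from $j$ to $j+h$.} Place them on $m+j\Omega$, and add the rim of $(j+h)\Omega$. Use first the value $-1$ on $m+j\Omega$, and then a generic linear function of the $x_v$ there, both with value zero on the outer rim. Finally use the given heights, and $\omega$ on the outer rim.

The first step cuts $(j+h)S$ into the domains of linearity of $\min(1,\,x_v/\lambda_v:v\in F)$. These are $m+jS$ and, for each $v\in F$, the convex hull of the plates $(j+h)(S\setminus v)$ and $m+j(S\setminus v)$. By Lemma~\ref{lem:plates} the new simplices have volume $\lambda_v\vol S$.

\item {\em A slab, from $j\ge h$ to $j+1$.} Fix $u\in F$ and place them on $u+j\Omega$. The remaining part $0\le x_u\le1$ of $(j+1)S$ contains the three plates
\[(j+1)(S\setminus u),\qquad m+(j+1-h)(S\setminus u),\qquad u+j(S\setminus u).\]
Use first $\max(x_u,1)$, then $-1$ on the middle plate, and then generic linear functions on the first two plates. Finally use $\omega$ on these two plates, together with the given heights.

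The second step cuts the slab into the domains of linearity of the minimum of $(1-x_u)/(1-\lambda_u)$ and the $x_v/\lambda_v$, $v\in F$. These are the two convex hulls of consecutive plates and, for $v\in F\setminus u$, the convex hull of the three facets opposite $v$. By Lemma~\ref{lem:plates} the new volumes are $\lambda_u$, $1-\lambda_u$ or $\lambda_v$ times $\vol S$, and the condition on the rim is preserved.
\end{itemize}
Since $c\ge2h$, we can pass from $0$ to $h$ by a layer, to $c-h$ by slabs, and to $c$ by another layer. After scaling, we obtain good heights on $c\Omega$ that equal $\omega$ on the rim.

\medskip\noindent\underline{Several stars:} Let $\cal F$ be a set of faces with box points, no two in a common simplex. Use these heights on their stars, and $\omega$ elsewhere. This gives a regular refinement of $c\cal T$ in which volumes drop inside the stars. Each simplex containing no member of $\cal F$ is cut into alcoves. These alcoves form an induced subcomplex, because the rim vertices of any new simplex lie in one plate.

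\medskip\noindent\underline{Iteration:} Start with a regular triangulation ${\cal T}_0$. We perform the previous step once for each minimal non-unimodular face $F$ of ${\cal T}_0$. At each stage, let $\cal U$ consist of the simplices obtained so far by cutting into alcoves only. By induction it is an induced subcomplex. For $\delta\in\cal U$, let $S\in{\cal T}_0$ be the smallest simplex whose dilate contains $\delta$. Then $L_\delta=L_S\cap\R L_\delta$.

To treat $F$, choose a lattice vector $\mu\in\R L_F\setminus L_F$. By minimality, all its coefficients with respect to the vertices of $F$ are non-integral. Call $\delta\in\cal U$ {\em marked} if $S\supseteq F$ and $\mu\in L_S+\R L_\delta$. This property passes to larger simplices of $\cal U$.

For marked $\delta$, write $\mu\equiv\sum_{w\in\delta}\lambda_ww$ modulo $L_S$, with $\sum\lambda_w=0$. The $\lambda_w$ are unique modulo $\Z$, and not all integral. The marked faces of $\delta$ are exactly those containing every $w$ with $\lambda_w\notin\Z$. Indeed, for a face $S'$ of $S$, the relation $\mu\in L_S+\R L_{S'}$ forces $F\subseteq S'$, and we have $L_S\cap\R L_{S'}=L_{S'}$.

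So $\delta$ has a unique minimal marked face, and the fractional parts of the $\lambda_w$ give a box point of it. Since $\cal U$ is induced, no simplex contains two minimal marked faces. We take these faces as $\cal F$.

Every $d$-simplex of $\cal U$ with $S\supseteq F$ is marked, so its volume drops in this step. Volumes never increase, and each non-unimodular simplex of ${\cal T}_0$ contains some $F$. After all steps the largest volume has therefore decreased.\qed

\end{document}
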